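\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{titlepage}
\vspace{1cm}
\begin{center}
\Large\bf The Unitarity Triangle from $B\to V\gamma$\\ without Form Factors
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
\noindent
The CKM constraint from $B\to\rho\gamma$ is now limited by hadronic
uncertainties. We show how to eliminate them. The ratio
$|V_{ud}V_{ub}/(V_{td}V_{tb})|$ is expressed through the $B\to\rho\gamma$
rate, the $B\to\rho l\nu$ spectrum at $q^2=0$, and one angular observable of
$B\to\rho l^+l^-$ at the photon pole. The relation uses isospin symmetry and
the lowest order in the electroweak interactions. It holds to all orders in
$\alpha_s$ and $\Lambda_{\rm QCD}/m_b$, for arbitrary charm-loop and
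annihilation amplitudes, and without a narrow-width approximation. Neither
SU(3) symmetry nor a ratio of form factors is needed. The corrections at
finite dilepton mass are obtained in closed form. The same observables
measure the weak-annihilation and up-quark-loop amplitude of
$B\to\rho\gamma$, including its phase. We estimate a remaining theoretical
uncertainty of 1--2\%, compared with about 8\% from SU(3) breaking in the
usual method. The required angular data do not exist yet, and we estimate
the sample size needed.
\end{abstract}
\vfil
\end{titlepage}

\section{Introduction}

Radiative $B$ decays measure the couplings $V_{td}$ and $V_{ts}$ in loop
processes with $\Delta B=1$. They complement $B$--$\bar B$ mixing, which
gives $|V_{td}/V_{ts}|$ more precisely but can respond differently to new
physics. The data on exclusive $b\to d\gamma$ transitions have recently
become accurate. LHCb finds \cite{LHCbrho}
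\begin{equation}\label{r0}
R_0\equiv\frac{B(B^0\to\rho^0\gamma)}{B(B^0\to K^{*0}\gamma)}
=0.0189\pm0.0007\pm0.0005
\end{equation}

Bosch and Buchalla \cite{BB} analysed two ways of turning such measurements
into constraints on the unitarity triangle, both based on QCD factorization
\cite{QCDF}. The first gives the side $R_t$. With (\ref{r0}) their formula
reads
\begin{equation}\label{rt}
R_t=0.82\,\frac{\xi}{1.3}\sqrt{\frac{R_0}{0.01}}=(0.87\pm0.02)\,\xi
\end{equation}
where $\xi=F_{K^*}/F_\rho$ is the ratio of tensor form factors. Light-cone
sum rules give $\xi=1.17\pm0.09$ \cite{BZ}, an uncertainty more than three
times the experimental one. The treatment of power corrections and form
factors has been refined further \cite{BFS,BJZ,BSZ}, but the form factors
remain the limitation \cite{LHCbrho}. Additional radiative modes cannot
remove it by symmetry alone. One of the first-order SU(3)-breaking terms
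simply rescales the $b\to s$ vertex, and is indistinguishable from a change
of $V_{ts}$.

The second method of \cite{BB} compares $B\to\rho\gamma$ with the
negative-helicity part of $B\to\rho l\nu$, building on \cite{BD,LEL}. It
determines
\begin{equation}\label{ckm}
\left|\frac{V_{ud}V_{ub}}{V_{td}V_{tb}}\right|^2
=\frac{\bar\rho^2+\bar\eta^2}{(1-\bar\rho)^2+\bar\eta^2}
\end{equation}
The form factors cancel in the large energy limit. QCD corrections leave a
factor that was estimated as $0.85\pm0.10$ in the rate. The perturbative
ingredients are now known to higher order \cite{HO}, and the equations of
motion constrain the form-factor ratio within sum rules \cite{BSZ}. The
result still depends on spectator scattering, on power corrections and on
long-distance quark loops.

Other rare decays have been considered for similar purposes. The ratio of
$B\to\rho\nu\bar\nu$ to $B\to\rho l\nu$ is free of hadronic uncertainties
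\cite{AK}, but the neutrino pair makes it very hard to measure. Ratios of
$B\to K^*l^+l^-$ to $B\to\rho l\nu$ need SU(3) symmetry and a heavy-quark
expansion \cite{AS}. The work closest to ours is that of Das, Sinha and
Mandal \cite{DS}. They solved the $B\to K^*l^+l^-$ angular distribution for
$C_{10}$ times a form factor, using a form-factor ratio as input. Some input
is unavoidable at a fixed dilepton mass squared $q^2>0$, since the
distribution has a continuous symmetry that mixes vector and axial
amplitudes \cite{SYM}. It is also known that the azimuthal distribution at
small $q^2$ measures the photon polarization \cite{GP}, and that the
observable $P_5'$ contains the interference of the photon pole with the
longitudinal axial amplitude \cite{SYM,JMC}.

In this paper we show that at the photon pole no such input is required.
The interference fixes the axial amplitude exactly, in units of the
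$B\to\rho\gamma$ amplitude. The same axial matrix element governs
$B\to\rho l\nu$ at $q^2=0$. This leads to
\begin{equation}\label{main}
\boxed{\;
\left|\frac{V_{ud}V_{ub}}{V_{td}V_{tb}}\right|^2
=\frac{3\alpha\,C_{10}^2\,|V_{ud}|^2}{8\pi\,K_\rho}\;
\frac{d\Gamma(\bar B^0\to\rho^+l^-\bar\nu)/dq^2\big|_{q^2=0}}
{\Gamma(B^-\to\rho^-\gamma)}\;}
\end{equation}
Here $K_\rho$, given in (\ref{kv}), is built from normalized angular
coefficients of $B^-\to\rho^-l^+l^-$. It takes the place of all hadronic
quantities in the second method of \cite{BB}. No angular analysis of the
semileptonic decay is needed.

Section 2 collects the general amplitudes, and section 3 derives
(\ref{main}). Section 4 treats finite $q^2$. Isospin breaking and weak
annihilation are discussed in section 5, and the $K^*$ modes and the
required statistics in section 6. Section 7 concludes.

\section{$B\to V\gamma$ and $B\to Vl^+l^-$ to All Orders in QCD}

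The effective Hamiltonian for $b\to d$ transitions is
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}\sum_{p=u,c}\lambda_p
\Big(C_1Q_1^p+C_2Q_2^p+\sum_{j=3}^{10}C_jQ_j\Big)
\qquad \lambda_p=V_{pd}^*V_{pb}
\end{equation}
The four-quark and dipole operators $Q_{1\ldots8}$ are those of \cite{BB},
and
\begin{equation}
Q_{9,10}=\frac{\alpha}{2\pi}\,(\bar db)_{V-A}\,(\bar ll)_{V,A}
\end{equation}
We work to lowest order in the electroweak interactions and make no
expansion in QCD.

Let $X$ be any hadronic final state with all momenta specified, for instance
$\pi^-\pi^0$. We define
$J^\mu=\langle X|\bar d\gamma^\mu(1-\gamma_5)b|\bar B\rangle$ and denote by
$T^\mu$ the full amplitude for $\bar B\to X\gamma^*(q)$. All effects of
$Q_{1\ldots8}$, including quark loops and annihilation, are contained in
$T^\mu$. With a suitable phase convention for $T^\mu$,
\begin{equation}\label{amp}
A(\bar B\to Xl^+l^-)=\Big(\frac{e}{q^2}T^\mu+{\cal N}C_9J^\mu\Big)
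\bar l\gamma_\mu l+{\cal N}C_{10}J^\mu\,\bar l\gamma_\mu\gamma_5l
\end{equation}
where ${\cal N}=G_F\alpha\lambda_t/(2\sqrt2\pi)$. We shall use four
properties.
\begin{itemize}
\item[(i)] The electromagnetic current is conserved, $q\cdot T=0$.
\item[(ii)] At non-zero photon energy, $J^\mu$ and $T^\mu$ are finite and
continuous at $q^2=0$. There $T^\mu$ is the $\bar B\to X\gamma$ amplitude.
\item[(iii)] The two photon helicities do not have equal rates. In the
Standard Model one of them is strongly suppressed.
\item[(iv)] By isospin symmetry,
$\langle X'|\bar u\gamma^\mu(1-\gamma_5)b|\bar B'\rangle=J^\mu$ up to a
phase, where the prime denotes the interchange $u\leftrightarrow d$. Thus
$B^-\to\rho^-$ is paired with $\bar B^0\to\rho^+$.
\end{itemize}

We go to the dilepton rest frame, with the $z$ axis along the direction of
flight of the pair in the $B$ frame. The $x$ axis is fixed by the hadron
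momenta. Let $\mathbf v$ and $\mathbf a$ be $\sqrt{q^2}$ times the spatial
parts of the four-vectors multiplying $\bar l\gamma_\mu l$ and
$\bar l\gamma_\mu\gamma_5l$ in (\ref{amp}). The $z$ components are projected
out by
\begin{equation}
\epsilon_0^\mu=\frac{q^0}{|\mathbf q|}\frac{q^\mu}{\sqrt{q^2}}
-\frac{\sqrt{q^2}}{|\mathbf q|}\frac{p_B^\mu}{m_B}
\end{equation}
where $q^0$ and $\mathbf q$ refer to the $B$ frame. By (i), the first term
does not contribute to $\epsilon_0\cdot T$. Together with (ii) this gives,
for small $q^2$,
\begin{equation}\label{scal}
\begin{aligned}
v_\perp&=\frac{e\,T_\perp}{\sqrt{q^2}}+{\cal O}(\sqrt{q^2})
&\qquad v_z&={\cal O}(1)\\
a_\perp&={\cal O}(\sqrt{q^2})
&\qquad a_z&=-{\cal N}C_{10}\,q\cdot J+{\cal O}(q^2)
\end{aligned}
\end{equation}
The subscript $\perp$ denotes the two-vector of $x$ and $y$ components.

Let $\mathbf n$ be the direction of the $l^-$ and
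$\beta_l=\sqrt{1-4m_l^2/q^2}$. The sum over lepton spins gives
$\sum|A|^2=2W(\mathbf n)$, with
\begin{equation}\label{W}
W(\mathbf n)=\tr M-\beta_l^2\,\mathbf n^TM\mathbf n
+2\beta_l\,\mathbf n\cdot\mathbf f
+4m_l^2\,|{\cal N}C_{10}|^2J^\mu J_\mu^*
\end{equation}
\begin{equation}\label{Mf}
M_{ij}=\re(v_iv_j^*+a_ia_j^*)\qquad\qquad
\mathbf f=\im(\mathbf v^*\times\mathbf a)
\end{equation}
The last term in (\ref{W}) has no pole at $q^2=0$ and does not affect the
limit taken in section 3. Elsewhere it is of order $m_l^2/m_B^2$ relative to
$|a_z|^2$, and we omit it. The nine real quantities $M_{ij}$ and $f_i$ are
then equivalent to the moments of $W$ with angular momentum up to two. They
are observables.

With $d\Phi$ the phase space of $X$ and a particle of mass $\sqrt{q^2}$, the
decay rate is
\begin{equation}\label{rate}
\frac{d\Gamma}{dq^2\,d\Phi}=\frac{\beta_l}{16\pi^2m_B}
\int\frac{d\Omega_{\mathbf n}}{4\pi}\,W(\mathbf n)
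\end{equation}
This also describes $\bar B'\to X'l^-\bar\nu$ for massless leptons, where by
(iv) $\mathbf v=-\mathbf a=\sqrt{q^2/2}\,G_FV_{ub}\,\mathbf J$. Only the $z$
component survives at $q^2=0$. The semileptonic and radiative rates are
therefore
\begin{equation}\label{rates}
\frac{d\Gamma_{sl}}{dq^2\,d\Phi}\bigg|_{q^2=0}
=\frac{G_F^2|V_{ub}|^2\,|q\cdot J|^2}{24\pi^2m_B}
\qquad\qquad
\frac{d\Gamma_\gamma}{d\Phi}=\frac{|T_\perp|^2}{2m_B}
\end{equation}

\section{CKM Parameters from $B\to\rho\gamma$ and $B\to\rho l\nu$}

The two rates in (\ref{rates}) involve unrelated matrix elements. We now
show that the ratio of these matrix elements can be measured.

Let $M_\perp$ be the transverse $2\times2$ block of $M$, and define the real
two-vector
\begin{equation}\label{y}
y\equiv(-f_y,\,f_x)^T=\im(v_\perp^*a_z)-\im(v_z^*a_\perp)
\end{equation}
It describes the asymmetry of the $l^-$ direction transverse to the photon
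axis. Let $t=eT_\perp$ at $q^2=0$, and let $U=(\re t,\ \im t)$ be the real
$2\times2$ matrix with these two columns. From (\ref{scal}) we have, for
$q^2\to0$,
\begin{equation}\label{lim}
q^2M_\perp\to UU^T\qquad\qquad
\sqrt{q^2}\,y\to\im(t^*a_z)=U\begin{pmatrix}\im a_z\\-\re a_z\end{pmatrix}
\end{equation}
In terms of helicity components $t_\pm=(t_x\mp it_y)/\sqrt2$,
\begin{equation}
\det U=\im(t_x^*t_y)=\tfrac12\big(|t_+|^2-|t_-|^2\big)
\end{equation}
which is non-zero by (iii). Hence $U^T(UU^T)^{-1}U$ is the unit matrix, and
\begin{equation}\label{key}
\lim_{q^2\to0}\;y^TM_\perp^{-1}y=|a_z|^2=|{\cal N}C_{10}|^2\,|q\cdot J|^2
\end{equation}

The photon amplitude has cancelled, in both magnitude and phase. The
mechanism is that of heterodyne detection in optics. The two linear
components of a circularly polarized photon are $90^\circ$ out of phase, so
their interference with $a_z$ measures both its real and its imaginary part.
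The longitudinal vector amplitude $v_z$, with its long-distance
contributions, enters (\ref{y}) only at relative order $q^2$.

We now define
\begin{equation}\label{K}
K\equiv\lim_{q^2\to0}\frac{y^TM_\perp^{-1}y}{q^2\,\tr M_\perp}
=\frac{G_F^2\,\alpha\,C_{10}^2|\lambda_t|^2}{32\pi^3}\,
\frac{|q\cdot J|^2}{|T_\perp|^2}
\end{equation}
where we used $q^2\tr M_\perp\to4\pi\alpha|T_\perp|^2$. The first expression
is unchanged by a rescaling of $W$, so only the shape of the angular
distribution is required. Combining (\ref{K}) with (\ref{rates}) gives
\begin{equation}\label{gen}
K\,\frac{d\Gamma_\gamma}{d\Phi}
=\frac{3\alpha C_{10}^2}{8\pi}
\left|\frac{V_{td}V_{tb}}{V_{ub}}\right|^2
\frac{d\Gamma_{sl}}{dq^2\,d\Phi}\bigg|_{q^2=0}
\end{equation}
This is the general form of our result. It holds for every $X$ and at every
point of the hadronic phase space, and may be integrated over any region.
No resonance shape has been assumed. The factor $\alpha C_{10}^2$ stands for
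$(\alpha C_{10})^2/\alpha(0)$, with $\alpha C_{10}$ the combination in the
Hamiltonian and $\alpha(0)$ the coupling of a real photon.

For two pseudoscalars in a $P$ wave, with helicity angle $\theta_V$, the
angular distribution is conventionally written in terms of coefficients
$I_i$ \cite{ABBBSW}. Taking
$\mathbf n=(\sin\theta_l\cos\phi,\sin\theta_l\sin\phi,\cos\theta_l)$ and
comparing with (\ref{W}), we find, up to a common normalization,
\begin{equation}\label{map}
\beta_l^2M_\perp=\sin^2\theta_V
\begin{pmatrix}2I_2^s-I_3&-I_9\\-I_9&2I_2^s+I_3\end{pmatrix}
\qquad
2\beta_l\,(f_x,f_y)=\sin2\theta_V\,(I_5,I_7)
\end{equation}
The numerator in (\ref{K}) is then proportional to $\cos^2\theta_V$ and the
denominator to $\sin^2\theta_V$. Integrating (\ref{gen}) over
$\cos\theta_V$ yields (\ref{main}), with
\begin{equation}\label{kv}
K_\rho=\lim_{q^2\to0}\frac{\beta_l^2}{8q^2}\,
\frac{(2I_2^s-I_3)I_5^2+(2I_2^s+I_3)I_7^2-2I_5I_7I_9}
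{I_2^s\,\big[4(I_2^s)^2-I_3^2-I_9^2\big]}
\end{equation}
The quadratic form in the numerator also occurs in the known consistency
relation among the $I_i$ \cite{SYM}. For a purely left-handed photon,
$I_3/I_2^s$ and $I_9/I_2^s$ vanish at the pole. With massless leptons and
$\hat I_i=I_i/(d\Gamma/dq^2)$ one then has $\hat I_2^s\to1/4$ and
\begin{equation}
K_\rho=\lim_{q^2\to0}\frac{\hat I_5^2+\hat I_7^2}{q^2}
\end{equation}

Eq.~(\ref{kv}) applies at each value of the $\pi\pi$ mass. In (\ref{main})
it should be averaged with the radiative rate as weight. If the $I_i$ are
instead summed over the mass window first, the result can only be too
small. Indeed, with $c_k=M_k^{-1}y_k$ for each mass bin $k$ and
$c=M^{-1}y$ for their sum,
\begin{equation}
\sum_ky_k^TM_k^{-1}y_k-y^TM^{-1}y=\sum_k(c_k-c)^TM_k(c_k-c)\ge0
\end{equation}
The deficit is quadratic in the difference between the photon and axial line
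shapes.

Eq.~(\ref{main}) holds separately for $B^-$ and $B^+$, whatever the direct
CP asymmetry. Since $K_\rho\Gamma_\gamma$ is the same for both charges, the
CP-averaged radiative rate must be combined with the harmonic mean of the
two values of $K_\rho$.

It is useful to check the normalization in the heavy-quark limit. Inserting
the transversity amplitudes of \cite{ABBBSW} into (\ref{kv}) gives
\begin{equation}\label{klo}
K_\rho=\frac{C_{10}^2\,A_0(0)^2}{16\,m_b^2\,|a_7|^2F_\rho^2}
\end{equation}
where $a_7$ is the effective dipole coefficient. The same value follows from
(\ref{main}) with the radiative rate of \cite{BB} and the semileptonic
endpoint,
\begin{equation}
\begin{aligned}
\Gamma_\gamma&=\frac{G_F^2\alpha\,m_B^3m_b^2}{32\pi^4}(1-r)^3
|\lambda_t|^2|a_7|^2F_\rho^2\\
\frac{d\Gamma_{sl}}{dq^2}\bigg|_{q^2=0}&=
\frac{G_F^2m_B^3}{192\pi^3}(1-r)^3|V_{ub}|^2A_0(0)^2
\end{aligned}
\end{equation}
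where $r=m_\rho^2/m_B^2$. For $|C_{10}|=4.2$, $m_b=4.2$\,GeV, $|a_7|=0.4$
and $A_0(0)/F_\rho=1.3$ we expect $K_\rho\approx0.7\,{\rm GeV}^{-2}$. The
asymmetry $|\hat I_5|$ thus exceeds $0.2$ already at $q^2=0.1\,{\rm GeV}^2$.

A measurement of (\ref{ckm}) restricts the apex of the unitarity triangle to
a circle. The ratio equals $\sin^2\beta/\sin^2\gamma$. Together with the
angle $\beta$ it therefore gives $\sin\gamma$, and for $\gamma<90^\circ$ it
fixes $R_t=\sin\gamma/\sin(\beta+\gamma)$ with no reference to $\xi$.

\section{Corrections at Finite Dilepton Mass}

In practice the limit in (\ref{key}) is an extrapolation. If
$a_\perp=\kappa v_\perp$ with real $\kappa$, then
$y^TM_\perp^{-1}y=|a_z+\kappa v_z|^2/(1+\kappa^2)$. Although
$\kappa={\cal O}(q^2)$, this correction is not small at
$q^2\approx1\,{\rm GeV}^2$. It can be removed with the help of the other
angular coefficients. Let $w=(M_{xz},M_{yz})^T$ and
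\begin{equation}\label{E}
E\equiv\frac12\left[M_{zz}+
\frac{y^TM_\perp^{-1}y-w^TM_\perp^{-1}w}{\sqrt{1-f_z^2/\det M_\perp}}\right]
\end{equation}
For a $P$ wave with $I_3=I_9=0$ and $\beta_l=1$, in the normalization of
(\ref{map}), this is
\begin{equation}
E=\cos^2\theta_V\left[-I_2^c+
\frac{I_5^2+I_7^2-4I_4^2-4I_8^2}{\sqrt{16(I_2^s)^2-(I_6^s)^2}}\right]
\end{equation}
We now compute $E$ for arbitrary amplitudes.

For complex vectors $p$ and $k$ we write, using only the transverse
components,
\begin{equation}
[p,k]=p_xk_y-p_yk_x\qquad
\langle p,k\rangle=-i\,[p,k^*]=p_-k_-^*-p_+k_+^*
\end{equation}
We introduce the chiral amplitudes $L=\mathbf v-\mathbf a$ and
$R=\mathbf v+\mathbf a$, and
\begin{equation}\label{defs}
\begin{aligned}
s_L&=\langle L,L\rangle\qquad s_R=\langle R,R\rangle\qquad
\sigma=\tfrac12(s_L+s_R)=\langle v,v\rangle+\langle a,a\rangle\\
D&=\langle L,R\rangle=\langle v,v\rangle-\langle a,a\rangle
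+2i\im\langle v,a\rangle\\
\tau&=\tfrac i2[L,R]=v_+a_--v_-a_+
\end{aligned}
\end{equation}
Expanding in helicity components shows that $|D|^2=s_Ls_R+4|\tau|^2$.

The observables (\ref{Mf}) combine into the Hermitian matrix
\begin{equation}
G_{ij}=M_{ij}+i\epsilon_{ijk}f_k=\tfrac12\big(L_iL_j^*+R_i^*R_j\big)
\end{equation}
Its transverse block has determinant $|D|^2/4$, and $f_z=(s_L-s_R)/4$. Thus
\begin{equation}\label{dets}
\det M_\perp-f_z^2=\tfrac14|D|^2\qquad\qquad
\det M_\perp=\tfrac14\big(\sigma^2+4|\tau|^2\big)
\end{equation}
The mixed components of $G$ form the two-vector
$g=w+iy=\frac12(L_\perp L_z^*+R_\perp^*R_z)$, which satisfies
\begin{equation}\label{br}
\begin{aligned}
[g,L]&=-\tfrac i2DR_z&\qquad
[g,L^*]&=\tfrac i2\big(s_LL_z^*-2\tau^*R_z\big)\\
[g,R^*]&=\tfrac i2DL_z^*&\qquad
[g,R]&=-\tfrac i2\big(s_RR_z+2\tau L_z^*\big)
\end{aligned}
\end{equation}
In two dimensions the adjugate ${\rm adj}\,M_\perp=M_\perp^{-1}\det M_\perp$
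is linear in $M_\perp$, and $g^T{\rm adj}(pk^T)\,g=[g,p][g,k]$. Since
$M_\perp$ is the transverse block of $\frac12\re(LL^\dagger+RR^\dagger)$,
\begin{equation}\label{adj}
\begin{aligned}
g^T({\rm adj}\,M_\perp)\,g
&=\tfrac12\big([g,L][g,L^*]+[g,R][g,R^*]\big)\\
&=\tfrac14D\,\big(\sigma L_z^*R_z+\tau L_z^{*2}-\tau^*R_z^2\big)
\end{aligned}
\end{equation}
The real part of the left-hand side is
$(w^TM_\perp^{-1}w-y^TM_\perp^{-1}y)\det M_\perp$. Inserting (\ref{dets})
and (\ref{adj}) into (\ref{E}), we obtain the identity
\begin{equation}\label{id}
E=\frac12\left[M_{zz}-\re\frac{e^{i\psi}\big(L_z^*R_z+\varepsilon L_z^{*2}
-\varepsilon^*R_z^2\big)}{\sqrt{1+4|\varepsilon|^2}}\right]
\qquad \varepsilon=\frac\tau\sigma\qquad\psi=\arg\frac D\sigma
\end{equation}
It holds whenever $\sigma$ and $D$ are non-zero, in particular at small
$q^2$.

Eq.~(\ref{id}) is to be compared with
$|a_z|^2=\frac12(M_{zz}-\re L_z^*R_z)$. Using
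$M_{zz}=\frac12(|L_z|^2+|R_z|^2)\ge|L_zR_z|$ we find
\begin{equation}\label{bound}
\big|E-|a_z|^2\big|\le M_{zz}
\Big(\tfrac12|\psi|+|\varepsilon|+|\varepsilon|^2\Big)
\end{equation}
and, to first order in $\psi$ and $\varepsilon$,
\begin{equation}\label{first}
E-|a_z|^2\simeq\psi\im(v_z^*a_z)+2\re(\varepsilon^*v_za_z)
\end{equation}
Suppose that $E$ is normalized to the residue of the photon pole and
compared with the longitudinal semileptonic rate at the same $q^2$. Apart
from known phase-space factors, the difference $E-|a_z|^2$ is then the only
correction to (\ref{gen}).

By (\ref{scal}), both $\varepsilon$ and $\psi$ are ${\cal O}(q^2)$. They
vanish identically if $a_\perp=\kappa v_\perp$ with real $|\kappa|<1$. More
generally, let $\kappa=a_-/v_-$, $h_v=v_+/v_-$ and $h_a=a_+/a_-$. For small
$h_{v,a}$,
\begin{equation}
|\varepsilon|\simeq\frac{|\kappa|\,|h_v-h_a|}{1+|\kappa|^2}\qquad\qquad
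\tan\psi\simeq-\frac{2\im\kappa}{1-|\kappa|^2}
\end{equation}
The ratios $h_{v,a}$ are power suppressed \cite{JMC}, and the first term in
(\ref{first}) is the product of two phases. The remainder is therefore
suppressed by $q^2$ and by at least one further small quantity.

To illustrate its size we take
$\kappa\approx C_{10}q^2/(2m_bm_Ba_7+C_9q^2)$, with $a_7=-0.4$ and
$C_9=-C_{10}=4.2$. We assume $|v_z|\approx|a_z|$, $|h_v-h_a|\le0.1$, and
phases of $v_-/a_-$ and $v_z/a_z$ that deviate from $0$ or $\pi$ by at most
$0.2$. The relative error on $|a_z|$ before any extrapolation is then
\begin{equation}
\begin{array}{c|ccc}
q^2/{\rm GeV}^2&0.25&0.5&1\\\hline
\mbox{using }y^TM_\perp^{-1}y&6\%&13\%&31\%\\
\mbox{using }E&1\%&2\%&4\%
\end{array}
\end{equation}
These numbers are estimates. Near the $\rho$, $\omega$ and $\phi$ peaks in
$q^2$ the vector amplitudes can be larger, although (\ref{id}) still holds.
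None of these assumptions enters the limit $q^2\to0$.

\section{Isospin Breaking and Weak Annihilation}

Isospin symmetry has been applied only to the local current $J^\mu$. The
much larger isospin breaking in the radiative amplitude is irrelevant,
because $T^\mu$ cancels. The charged $\rho$ is particularly suitable. The
two final states in (\ref{main}) have equal masses and widths, and there is
no $\rho$--$\omega$ mixing. The isovector state $\pi^\pm\pi^0$ also has no
$S$ wave.

Three theoretical uncertainties remain in $|V_{ub}/V_{td}|$.
\begin{itemize}
\item The quark-mass difference violates (iv). Scaling an SU(3) breaking of
at most $30\%$ by $(m_d-m_u)/m_s\approx0.03$ suggests an effect below $1\%$.
\item The coefficient $\alpha C_{10}$ is a short-distance quantity, known to
about $1\%$ \cite{C10}.
\item QED corrections are of relative order $\alpha$. We expect about $1\%$
once soft and collinear radiation are accounted for, but have not
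calculated them.
\end{itemize}
We thus estimate a total of 1--2\%.

The same data determine the annihilation amplitude. The matrix $M_\perp$
fixes $t$ up to an overall phase and complex conjugation. The latter
ambiguity is resolved by knowing that the photon in $\bar B$ decay is
mostly left-handed. Eq.~(\ref{lim}) can then be inverted for the complex
ratio $z=t_-/a_z$. Let $\bar z$ be the corresponding ratio in the
CP-conjugate decay. In the notation of \cite{BB} the radiative amplitude is
proportional to $\lambda_t(1-x\,\delta a)$, where $x=\lambda_u/\lambda_t$
and $\delta a$ collects annihilation and the difference of up- and
charm-quark loops. Since $a_z$ is proportional to $\lambda_t$ alone,
\begin{equation}\label{da}
\frac z{\bar z}=\frac{1-x\,\delta a}{1-x^*\delta a}
\qquad\mbox{and hence}\qquad
\delta a=\frac{\bar z-z}{\bar z\,x-z\,x^*}
\end{equation}
The value of $x$ follows from (\ref{main}) and $\beta$. For the charged mode
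the estimate in \cite{BB} was $\re\delta a=-0.4\pm0.4$. Eq.~(\ref{da}) makes
both the real and the imaginary part observable.

\section{$B_{(s)}\to K^*\gamma$ and Experimental Requirements}

The method needs the flavour of the decaying meson. For $B^0\to\rho^0$ this
means tagging and unfolding the oscillations. A self-tagging alternative,
well suited to a hadron collider, is $\bar B_s\to K^{*0}\gamma$ with
$K^{*0}\to K^+\pi^-$. LHCb has reported evidence for the radiative and the
dimuon mode \cite{LHCbBs}. The isospin partner is
$\bar B_s\to K^{*+}l^-\bar\nu$, and (\ref{main}) and (\ref{kv}) apply
unchanged to the $P$ wave. All three decays have the same parent and
flavour-specific final states, so the rates may be replaced by untagged
branching fractions.

The procedure can be tested on $B^0\to K^{*0}l^+l^-$, where a full angular
analysis at low $q^2$ exists \cite{LHCbKst}. For a narrow resonance,
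(\ref{K}) gives
\begin{equation}
K_{K^*}\,\Gamma(B\to K^*\gamma)=
\frac{G_F^2\,\alpha\,C_{10}^2\,m_B^3}{512\pi^4}
\Big(1-\frac{m_{K^*}^2}{m_B^2}\Big)^3|V_{ts}V_{tb}|^2A_0^{K^*}(0)^2
\end{equation}
This measures $C_{10}A_0^{K^*}(0)$ independently of the charm loop and of
$C_7$ and $C_9$.

We finally estimate the statistics needed for $b\to d$. Near the pole, for
massless leptons and a left-handed photon,
\begin{equation}
W\simeq\tfrac12|v_-|^2(1+\cos^2\theta_l)
+\sqrt2\,|v_-||a_z|\sin\theta_l\cos(\phi-\phi_0)+\ldots
\end{equation}
The interference with $v_z$, not shown, is even in $\mathbf n$ and thus
orthogonal to the second term. The Fisher information on $\ln|a_z|$ is
proportional to
\begin{equation}
\int\frac{d\Omega_{\mathbf n}}{4\pi}\frac1W
\left(\frac{\partial W}{\partial\ln|a_z|}\right)^2
=2|a_z|^2\int_0^1dc\,\frac{1-c^2}{1+c^2}=(\pi-2)\,|a_z|^2
\end{equation}
It does not depend on $v_-$. The information is therefore spread evenly in
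$q^2$, and a lower cut against photon conversions costs little. Let $N_a$ be
the number of events that $a_z$ alone would produce, corresponding to an
average $W$ of $\frac23|a_z|^2$. Then
\begin{equation}
\frac{\delta|a_z|}{|a_z|}=\Big[\tfrac32(\pi-2)N_a\Big]^{-1/2}
=\frac{0.76}{\sqrt{N_a}}
\end{equation}
The associated branching fraction per lepton flavour is
\begin{equation}
\frac{dB_a}{dq^2}=\frac{(\alpha C_{10})^2}{8\pi^2}
\left|\frac{V_{td}V_{tb}}{V_{ub}}\right|^2\frac{dB_{sl}}{dq^2}
\approx7\cdot10^{-10}\,{\rm GeV}^{-2}
\end{equation}
for $|V_{td}/V_{ub}|^2=5.4$ and $dB_{sl}/dq^2=10^{-5}\,{\rm GeV}^{-2}$.

With electrons and muons in a window of $1\,{\rm GeV}^2$, an error of $8\%$
on $|V_{ub}/V_{td}|$ requires about $7\cdot10^{10}$ $B$ decays, counted
after multiplying by the efficiency. An error of $3\%$ requires about
$5\cdot10^{11}$. These figures are optimistic. They assume dominance of the
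photon pole, and they ignore backgrounds, the extrapolation and the errors
on the two rates. The measurement is thus one for a high-luminosity hadron
collider or a $Z$ factory.

\section{Conclusions and Outlook}

We have derived a relation between $B\to\rho\gamma$, $B\to\rho l\nu$ and the
unitarity triangle that contains no hadronic parameter. The quantities that
limit the methods of \cite{BB} and their later refinements are the SU(3)
ratio $\xi$, the spectator term, the power corrections and the
long-distance loop and annihilation amplitudes. All of them are either
absent or included in one observable, the slope $K_\rho$ of the transverse
lepton asymmetry at the photon pole. In the isospin limit and to lowest
electroweak order, the result (\ref{gen}) is exact for any hadronic final
state. The identity (\ref{id}) gives the corrections away from the pole.

The improvement lies in the theoretical error, estimated at 1--2\%, and it
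comes at a statistical price. No angular analysis of $B\to\rho l^+l^-$ or
$B_s\to K^*l^+l^-$ is available, so we do not obtain a new numerical
constraint today. The natural next steps are a measurement of $K_{K^*}$ in
the existing $b\to s$ samples and a calculation of the QED corrections to
(\ref{gen}).

\begin{thebibliography}{99}
\bibitem{LHCbrho} LHCb Collaboration, arXiv:2507.14401.
\bibitem{BB} S.~W.~Bosch and G.~Buchalla, hep-ph/0408231.
\bibitem{QCDF} M.~Beneke, T.~Feldmann and D.~Seidel, hep-ph/0106067;
S.~W.~Bosch and G.~Buchalla, hep-ph/0106081.
\bibitem{BZ} P.~Ball and R.~Zwicky, hep-ph/0603232.
\bibitem{BFS} M.~Beneke, T.~Feldmann and D.~Seidel, hep-ph/0412400.
\bibitem{BJZ} P.~Ball, G.~W.~Jones and R.~Zwicky, hep-ph/0612081.
\bibitem{BSZ} A.~Bharucha, D.~M.~Straub and R.~Zwicky, arXiv:1503.05534.
\bibitem{BD} G.~Burdman and J.~F.~Donoghue, Phys.\ Lett.\ B {\bf 270}
(1991) 55.
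\bibitem{LEL} J.~Charles et al., hep-ph/9812358;
M.~Beneke and T.~Feldmann, hep-ph/0008255.
\bibitem{HO} M.~Beneke and D.~Yang, hep-ph/0508250;
A.~Ali, B.~D.~Pecjak and C.~Greub, arXiv:0709.4422;
G.~Bell, M.~Beneke, T.~Huber and X.-Q.~Li, arXiv:1007.3758.
\bibitem{AK} T.~M.~Aliev and C.~S.~Kim, hep-ph/9710428.
\bibitem{AS} A.~Ali and A.~S.~Safir, hep-ph/0205254;
B.~Grinstein and D.~Pirjol, hep-ph/0404250.
\bibitem{DS} D.~Das and R.~Sinha, arXiv:1205.1438;
R.~Mandal, R.~Sinha and D.~Das, arXiv:1409.3088.
\bibitem{SYM} U.~Egede, T.~Hurth, J.~Matias, M.~Ramon and W.~Reece,
arXiv:1005.0571; J.~Matias, F.~Mescia, M.~Ramon and J.~Virto,
arXiv:1202.4266.
\bibitem{GP} Y.~Grossman and D.~Pirjol, hep-ph/0005069.
\bibitem{JMC} S.~J\"ager and J.~Martin Camalich, arXiv:1212.2263 and
arXiv:1412.3183.
\bibitem{ABBBSW} W.~Altmannshofer et al., arXiv:0811.1214.
\bibitem{C10} C.~Bobeth et al., arXiv:1311.0903.
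\bibitem{LHCbBs} LHCb Collaboration, arXiv:2601.03083 and arXiv:1804.07167.
\bibitem{LHCbKst} LHCb Collaboration, arXiv:2512.18053.
\end{thebibliography}

\end{document}
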